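\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Canonical pencils on quasi-projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-projective surfaces, log canonical map, canonical pencils, fibered surfaces}
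\subjclass[2020]{Primary 14J29, Secondary 14E05, 14D06}

\begin{abstract}
Let $V$ be a smooth quasi-projective complex surface whose log canonical system is composed with a pencil of curves of geometric genus $g$. We prove that $g\le 5$ if $\ol P_1(V)\ge 50$, which extends a theorem of Beauville to all open surfaces. If $g\ge 2$ and $\ol P_1(V)$ is large, then the pencil is the canonical pencil of a compactification of $V$. Beauville's bound on the degree of a generically finite canonical map fails already for affine surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective complex surface of general type. By a classical theorem of Beauville \cite{Be79}, if $\chi(X)$ is large enough then one of the following holds:
\begin{itemize}
\item $|K_X|$ is composed with a pencil of curves of genus $g\le 5$;
\item the canonical map of $X$ is generically finite of degree at most $9$.
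\end{itemize}
Both bounds come from the Bogomolov--Miyaoka--Yau inequality $K^2\le 9\chi$.
\medskip

For an open surface $V=X\setminus D$, with $D$ a simple normal crossing (snc) divisor, the role of the canonical map is played by the map given by $|K_X+D|$, and that of the geometric genus by $\ol P_1(V):=h^0(X,K_X+D)$. The study of this map goes back to Sakai \cite{Sa80} and Tsunoda--Zhang \cite{TZ92}. The problem of extending Beauville's theorem on pencils was taken up by Zhao \cite{Zh23}. He proved that, for $\ol P_1(V)\gg0$, one has $g\le 5$, and $g\le 3$ if $p_g(X)=0$, under an additional numerical assumption that bounds $p_a(D)$ and $h^{1,1}(X)$ in terms of $q(X)$ and of the number of components of $D$. The obstacle in general is that the volume of $K_X+D$ is not bounded by any function of $\ol P_1(V)$, even for affine $V$ (Remark \ref{rem: no BMY}).

Here we determine which of Beauville's two statements remains true for open surfaces, making no assumption on $X$ or $D$.

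Suppose that $|K_X+D|$ is composed with a pencil of curves of geometric genus $g$. We prove (Theorem \ref{thm: main}) that
\begin{equation}\label{eq: main1}
g\le 5\qquad\text{if}\qquad \ol P_1(V)\ge 50,
\end{equation}
and that there is an absolute constant $c$ such that
\begin{equation}\label{eq: main2}
\ol P_1(V)\le 11\,p_g(X)+c\qquad\text{if}\qquad g\ge 2.
\end{equation}
By \eqref{eq: main2}, when $\ol P_1(V)$ is large either $g\le 1$ or $X$ is itself a surface of general type with a canonical pencil and large geometric genus. So the genera $g\ge 2$ that occur with $\ol P_1$ arbitrarily large are exactly those that occur in the projective case. Moreover, if $p_g(X)=0$ and $\ol P_1(V)>c$ then $g\le 1$, and the value $g=1$ does occur.

The bound on the degree, instead, has no logarithmic counterpart. For all $m\ge 1$ and $n\ge 3$ there is an affine surface with $\ol P_1=n$ whose log canonical map is generically finite of degree $m$ (Proposition \ref{prop: degree}).
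\medskip

To prove \eqref{eq: main1} and \eqref{eq: main2} we avoid $(K_X+D)^2$ altogether. We keep only the components of $D$ along which some logarithmic $2$-form has a pole, and we intersect $K_X+D$ with the relative canonical class of the relatively minimal model of the pencil. The contribution of the vertical components of $D$ is controlled by the topological Euler characteristic of the singular fibers, hence by $\chi(X)$ and $g$ through Noether's formula. An estimate of this kind is used by Pardini and Tirabassi \cite[\S\S 4--5]{PT} for fibers supported on a tree of rational curves; we need one for arbitrary parts of arbitrary fibers (Lemma \ref{lem: fiber}). The horizontal part of $D$ turns out to be empty or of degree $2$ over the base. In the second case we bound $\ol P_1(V)$ using an inequality of Miyaoka \cite{Mi08} if $g\ge 3$, and a theorem of Yamanoi \cite{Ya04} if $g=2$.
\smallskip

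\textbf{Conventions:} All varieties are defined over $\C$. We write $\chi(X)$ for $\chi(\OO_X)$, $\chi_{\rm top}$ for the topological Euler characteristic and $\equiv$ for numerical equivalence.

\section{Preliminaries}
We set up the notation and state the known results that enter the proofs.

\subsection{Log canonical pencils}\label{ssec: pencils}
Let $V$ be a smooth quasi-projective surface and let $(X,D)$ be a smooth compactification with reduced snc boundary. We say that $V$ has a \emph{log canonical pencil} if the image of the map given by $|K_X+D|$ is a curve. In particular
$$n:=\ol P_1(V)\ge 2.$$
Blowing up a point of $X$ and replacing $D$ by its reduced preimage changes neither $H^0(K_X+D)$ nor $H^0(K_X)$. So we may assume that the moving part of $|K_X+D|$ is free. The Stein factorization gives a fibration $f\colon X\to B$ onto a smooth curve, and
\begin{equation}\label{eq: decomposition}
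K_X+D\sim f^*L+Z,\qquad h^0(B,L)=n,
\end{equation}
where $Z$ is the fixed part. We denote by $b$ the genus of $B$ and by $F$ a general fiber of $f$. The genus $g$ of $F$ is the \emph{genus of the pencil}.

If $\Gamma$ is a common component of $D$ and $Z$, we can replace $D$ and $Z$ by $D-\Gamma$ and $Z-\Gamma$ without changing $X$, $f$, $L$ or $n$. After finitely many steps $D$ and $Z$ have no common component, namely $D$ is the polar divisor of a general logarithmic $2$-form. In this case we say that $D$ is \emph{polar}. Every component $\Gamma$ of a polar boundary satisfies
\begin{equation}\label{eq: polar}
(K_X+D)\Gamma=(\deg L)\,F\Gamma+Z\Gamma\ge (\deg L)\,F\Gamma\ge 0.
\end{equation}

\subsection{Invariants of fibrations}\label{ssec: fibrations}
Assume $g\ge 2$ and let $\pi\colon X\to S$ be the morphism onto the relatively minimal model $S\to B$ of $f$. For $t\in B$ let $S_t$ be the fiber of $S$ over $t$, and set
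$$K_f:=K_{S/B},\qquad \chi_f:=\chi(X)-(g-1)(b-1),\qquad e_t:=\chi_{\rm top}(S_t)+2g-2,\qquad e_f:=\sum_{t} e_t.$$
We use the following standard facts:
\begin{itemize}
\item $e_t\ge 0$, with equality only if $S_t$ is smooth \cite[\S III.11]{BHPV}, and Noether's formula reads $K_f^2+e_f=12\chi_f$;
\item $K_f$ is nef (Arakelov's theorem, see \cite{Be82});
\item $f_*\omega_{X/B}$ is a vector bundle of rank $g$ all of whose quotients have nonnegative degree \cite{Fu78}, and $R^1f_*\omega_X\cong\omega_B$;
\item $K_f^2\ge \frac{4(g-1)}{g}\chi_f$ by \cite{Xi87}, that is, $e_f\le (8+\frac4g)\chi_f$.
\end{itemize}
The divisor $N:=\pi^*K_f$ is nef and satisfies $NF=2g-2$ and $NK_{X/B}=K_f^2$.

\subsection{Canonical pencils on projective surfaces}\label{ssec: projective}
\begin{thm}\label{thm: projective}
Let $X$ be a smooth projective surface of general type such that $|K_X|$ is composed with a pencil of curves of genus $g$, parametrized by a curve of genus $b$. Then:
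\begin{enumerate}
\item {\rm (Xiao \cite{Xi85})} $b\le 1$ and $q(X)\le 2$;
\item {\rm (Beauville \cite[\S 2]{Be79})} if $\chi(X)\ge 21$, then $g\le 5$.
\end{enumerate}
\end{thm}
In the situation of \S\ref{ssec: pencils}, this theorem applies to $X$ as soon as $g\ge2$ and $p_g(X)\ge 2$. Indeed, $H^0(K_X)\subseteq H^0(K_X+D)$, so $|K_X|$ is composed with $f$. The surface $X$ is of general type, because the canonical map of a properly elliptic surface factors through the elliptic fibration.

\subsection{Canonical degree of horizontal curves}
\begin{thm}[Miyaoka {\cite[Thm.~1.3]{Mi08}}]\label{thm: miyaoka}
Let $Y$ be a smooth projective surface of nonnegative Kodaira dimension and let $C\subset Y$ be an irreducible curve of geometric genus $\gamma$. Then for every $\alpha\in[0,1]$:
$$\alpha^2(C^2+3K_YC-6\gamma+6)-4\alpha(K_YC-3\gamma+3)+3c_2(Y)-K_Y^2\ge 0.$$
\end{thm}
We need a relative form of this result. Let $S\to B$ be as in \S\ref{ssec: fibrations}, with $b\le 1$. Let $C\subset S$ be an irreducible horizontal curve, and let $r$ be the degree of the ramification divisor of the normalization of $C$ over $B$. Then for $\alpha\in[0,1]$:
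\begin{equation}\label{eq: miyaoka}
\alpha^2(C^2+3K_fC-3r)-4\alpha K_fC+6\alpha r+3e_f-K_f^2\ge 0.
\end{equation}
If $b=1$ this is Theorem \ref{thm: miyaoka} for $Y=S$, since $K_S=K_f$ is nef and $c_2(S)=e_f$. If $b=0$, let $Y$ be the pull back of $S$ by a double cover of $B$ branched at four general points. Then $K_Y$ is the pull back of $K_f$, hence nef, and $c_2(Y)=2e_f$. The preimage of $C$ is irreducible, with $2\gamma-2=2r$. Theorem \ref{thm: miyaoka} for this curve is twice \eqref{eq: miyaoka}.

\subsection{Heights}\label{ssec: heights}
The material of this subsection is needed only in \S\ref{ssec: genus 2}. Let $Y\to B$ be a finite cover of smooth projective curves, of degree $[Y:B]$. We identify the points of $Y$ with the valuations $v$ of $\C(Y)$. For $z_0,\dots,z_m\in\C(Y)$, not all zero, set
$$\hgt(z_0:\dots:z_m):=-\frac1{[Y:B]}\sum_{v\in Y}\min_i v(z_i)\ \ge 0.$$
We write $\hgt(z):=\hgt(1:z)=\deg z/[Y:B]$. For a nonzero polynomial $A\in\C(Y)[x]$ we let $v(A)$ be the minimum of the valuations of its coefficients and $\hgt(A)$ the height of its vector of coefficients. By Gauss' lemma $\hgt(AA')=\hgt(A)+\hgt(A')$, so $\hgt(A)$ is the sum of the heights of the roots of $A$.

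If $R\in \C(Y)(x)$ has degree $e\ge 1$ and $\hgt(R)$ is the height of its vector of coefficients in lowest terms, then the usual argument with the resultant gives
\begin{equation}\label{eq: resultant}
\hgt(R(z))\ge e\hgt(z)-(2e-1)\hgt(R).
\end{equation}

\begin{thm}[Yamanoi \cite{Ya04}]\label{thm: yamanoi}
For every $k\ge 3$ and $\varepsilon>0$ there is a constant $C(k,\varepsilon)$ with the following property. Let $Y\to B'$ be a finite cover of smooth projective curves, let $a_1,\dots,a_k\in\C(B')$ be distinct and let $z\in\C(Y)$ be different from all the $a_i$. Denote by $\nu_i$ the number of points of $Y$, counted without multiplicity, at which $z=a_i$. Then
$$(k-2-\varepsilon)\deg z\le \sum_{i=1}^k\nu_i+2g(Y)+C(k,\varepsilon)\,[Y:B']\,\big(\max_i\deg a_i+g(B')+1\big).$$
\end{thm}

\section{Polar boundaries}\label{sec: polar}
In this section and in the next two we consider a log canonical pencil of genus $g\ge 2$, with the notation of \S\S\ref{ssec: pencils}--\ref{ssec: fibrations}, and we assume that $D$ is polar. We write
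$$D=H+W,$$
where $H$ is the horizontal part and $W$ the vertical part. If $D>0$, then $h^2(K_X+D)=0$ and Riemann--Roch gives
\begin{equation}\label{eq: RR}
(K_X+D)D\le 2(n-\chi(X)).
\end{equation}

\begin{prop}\label{prop: structure}
In the above situation:
\begin{enumerate}
\item $b\le 1$, hence $\deg L=n-1+b$;
\item $\chi(X)\ge -1$;
\item if $n\ge 6$, then either $H=0$ or $HF=2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $b\ge 2$, then $X$ is of general type and $p_g(X)=\chi(X)+q(X)-1\ge 2$. This contradicts Theorem \ref{thm: projective}, (1).

(2) Assume $\chi(X)<0$. Then $X$ is ruled over a curve of genus $q=1-\chi(X)\ge2$. A general fiber $R$ of the ruling is not contracted by $f$, so $b=0$ and
$$DR-2=(K_X+D)R\ge \deg L=n-1.$$
Every component $\Gamma$ of $D$ satisfies $(K_X+D)\Gamma\ge(2q-2)\Gamma R$. This follows from the Hurwitz formula if $\Gamma R>0$ and from \eqref{eq: polar} otherwise. So \eqref{eq: RR} gives $(2q-2)(n+1)\le 2(n+q-1)$, namely $q\le 2$.

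(3) Assume $H>0$. By \eqref{eq: polar}, \eqref{eq: RR} and (2) we have $(n-1)HF\le 2n+2$, hence $HF\le 2$. If $HF=1$, then the point $H\cap F$ is a base point of $|K_F+H|_F|$. So $H$ is contained in $Z$, which is impossible since $D$ is polar.
\end{proof}

From now on we set
$$d:=\deg(L-K_B)=n+1-b,$$
so that $K_{X/B}+D\equiv dF+Z$. The next inequality replaces the Bogomolov--Miyaoka--Yau inequality in our argument.

\begin{prop}\label{prop: basic}
One has
$$(2g-2)\,d\le K_f^2+2e_f+(K_X+D)W+NH.$$
\end{prop}

The proof rests on the following estimate for a single fiber.

\begin{lemma}\label{lem: fiber}
Let $\Gamma_1,\dots,\Gamma_\ell$ be the components of the fiber $S_t$, let $g_i$ be the geometric genus of $\Gamma_i$ and set $\epsilon(\Gamma_i):=K_S\Gamma_i-(2g_i-2)$. Then $\epsilon(\Gamma_i)\ge 0$ for every $i$, and $\sum_i\epsilon(\Gamma_i)\le 2e_t$.
\end{lemma}
\begin{proof}
By adjunction $\epsilon(\Gamma_i)=2(p_a(\Gamma_i)-g_i)-\Gamma_i^2\ge 0$. Set $G:=\sum\Gamma_i$ and $\gamma:=\sum g_i$. Since $S$ is relatively minimal, $K_SG\le K_SS_t=2g-2$. As $G^2\le 0$, it follows that $p_a(G)\le g$.

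The first Betti number of $G$ is $2\gamma+\beta$, where $\beta$ is the number of independent loops formed by its components and singular points, and $\gamma+\beta\le p_a(G)$. So $b_1(G)\le g+\gamma$ and
$$e_t=(1-b_1(G)+\ell)+2g-2\ge g-\gamma+\ell-1.$$
On the other hand, $\sum_i\epsilon(\Gamma_i)=K_SG-2\gamma+2\ell\le 2(g-\gamma+\ell-1)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop: basic}]
Since $N$ is nef, intersecting it with $K_{X/B}+D\equiv dF+Z$ gives
$$(2g-2)\,d\le K_f^2+NW+NH.$$
Let $\Gamma$ be a component of $W$. If $\pi$ contracts $\Gamma$, then $N\Gamma=0\le (K_X+D)\Gamma$ by \eqref{eq: polar}. Otherwise
$$N\Gamma=2g(\Gamma)-2+\epsilon(\pi(\Gamma))\le (K_X+D)\Gamma+\epsilon(\pi(\Gamma)).$$
Summing over $\Gamma$ and using Lemma \ref{lem: fiber} we get $NW\le (K_X+D)W+2e_f$.
\end{proof}

\section{The inequality $\ol P_1\le 11p_g+25$ for vertical boundaries}

\begin{prop}\label{prop: vertical}
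If $H=0$, then
$$(g-1)\,n\le (13-g)\,p_g(X)+13g-1.$$
In particular $n\le 11p_g(X)+25$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{eq: small genus}
(K_X+D)D\le (2g-2)(1-b).
\end{equation}
Consider the vector bundles $\E_0:=f_*\omega_X\subseteq \E:=f_*\omega_X(D)$, both of rank $g$. By \eqref{eq: decomposition} there is an inclusion $L\subset\E$ which is an isomorphism on global sections. Since $b\le 1$ and $\deg L>0$, we have $h^1(L)=0$, and a line bundle strictly containing $L$ has more sections than $L$. Hence $\Q:=\E/L$ is a vector bundle of rank $g-1$ with no nonzero sections, and Riemann--Roch gives $\deg\Q\le (g-1)(b-1)$. The image $\Q_0$ of $\E_0$ in $\Q$ is a quotient of $f_*\omega_{X/B}\otimes\omega_B$ of rank $g-1$, so $\deg\Q_0\ge (g-1)(2b-2)$. Therefore $\Q/\Q_0$ has length at most $(g-1)(1-b)$.

Since $R^1f_*\omega_X$ is torsion free, the residue sequence gives $\E/\E_0\cong f_*\omega_D$. Let $t\in f(D)$ and let $D_t$ be the part of $D$ over $t$. The stalk of $\E/\E_0$ at $t$ is $H^0(\omega_{D_t})$ and it is annihilated by the maximal ideal of $t$. So the image of $L$ in this stalk has dimension at most $1$. Thus the length of $\Q/\Q_0$ at $t$ is at least
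$$h^0(\omega_{D_t})-1\ge\chi(\omega_{D_t})=\tfrac12(K_X+D)D_t.$$
Summing over $t$ we obtain \eqref{eq: small genus}.

As $d=n+1-b$, Proposition \ref{prop: basic}, \eqref{eq: small genus} and Noether's formula yield
\begin{equation}\label{eq: vertical}
(2g-2)\,n\le K_f^2+2e_f=24\chi_f-K_f^2.
\end{equation}
We have $\chi_f\le\chi(X)+g-1\le p_g(X)+g$. We claim that $K_f^2\ge(2g-2)(p_g(X)-1)$. This is clear if $p_g(X)\le 1$. Otherwise $|K_X|$ is composed with $f$ and, since $b\le 1$, the divisor $K_{X/B}-(p_g(X)-1)F$ is numerically equivalent to an effective one; the claim follows by intersecting with $N$. Substituting these two bounds in \eqref{eq: vertical} gives the statement.
\end{proof}

\section{A bound on $\ol P_1$ for boundaries with horizontal components}

\begin{prop}\label{prop: horizontal}
Assume that $HF=2$. Then:
\begin{enumerate}
\item if $g\ge 3$, then $n\le \dfrac{96g+62}{4g-11}$;
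\item if $g=2$, then $n$ is bounded by an absolute constant.
\end{enumerate}
\end{prop}

We begin with some estimates that are common to the two cases. By \eqref{eq: polar} and \eqref{eq: RR},
$$2(n-1+b)+ZH+(K_X+D)W=(K_X+D)D\le 2(n-\chi(X)),$$
and both $ZH$ and $(K_X+D)W$ are nonnegative. Hence $\chi(X)\le 1-b$, and so $\chi_f\le g$. Recalling that $\chi(X)\ge-1$ and $e_f\le(8+\frac4g)\chi_f$, we get
\begin{equation}\label{eq: bounded}
e_f\le 8g+4,\qquad ZH+(K_X+D)W\le 4.
\end{equation}
The curve $H$ is either smooth and irreducible or the union of two sections. Let $r$ be the degree of the ramification divisor of $H\to B$ in the first case, and let $r=0$ in the second. In both cases $r\le (K_X+D)H+4(1-b)$, so \eqref{eq: RR} gives
\begin{equation}\label{eq: r}
r+(K_X+D)W\le 2(n-\chi(X))+4(1-b)\le 2d+4.
\end{equation}

\subsection{Pencils of genus $g\ge 3$}
\begin{proof}[Proof of Prop.~\ref{prop: horizontal}, (1)]
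Set $\sigma:=3e_f-K_f^2$; taking $\alpha=0$ in \eqref{eq: miyaoka} shows that $\sigma\ge 0$. We claim that
\begin{equation}\label{eq: NH}
NH\le \tfrac74\,r+\tfrac43\,\sigma.
\end{equation}
If $C\subset S$ is a section, then $C^2=-K_fC$ and \eqref{eq: miyaoka} with $\alpha=1$ gives $K_fC\le\sigma/2$. This proves \eqref{eq: NH} when $H$ is reducible.

If $H$ is irreducible, set $C:=\pi(H)$. The class $C-\frac1{g-1}K_f$ has degree zero on the fibers, so its square is $\le 0$ by the index theorem. Since $K_f^2\ge0$, it follows that $C^2\le\frac{2}{g-1}K_fC\le K_fC$. Now \eqref{eq: miyaoka} with $\alpha=\frac14$ gives $\frac34K_fC\le\frac{21}{16}r+\sigma$, which is \eqref{eq: NH}.

Combining Proposition \ref{prop: basic} with \eqref{eq: NH} and \eqref{eq: r} we obtain
$$(2g-2)\,d\le K_f^2+2e_f+\tfrac43(3e_f-K_f^2)+\tfrac74(2d+4)\le 6e_f+\tfrac72\,d+7.$$
By \eqref{eq: bounded} it follows that $(4g-11)d\le 12e_f+14\le 96g+62$. Since $n\le d$, we are done.
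\end{proof}

\subsection{Pencils of genus $2$}\label{ssec: genus 2}
For $g=2$ the coefficient of $r$ provided by \eqref{eq: miyaoka} is too large, and we work with an equation of the generic fiber. Below $O(1)$ stands for a quantity bounded by an absolute constant, and $O_\varepsilon(1)$ for one bounded in terms of $\varepsilon$ only.

\begin{proof}[Proof of Prop.~\ref{prop: horizontal}, (2)]
Let $P$ and $Q$ be the two points cut by $H$ on the geometric generic fiber of $f$. The line bundle $M:=L-K_B$ has degree $d$ and is a subsheaf of $f_*\omega_{X/B}(D)$. If $\eta_0$ is a local generator of $M$ and $t$ is a local coordinate on $B$, then near the corresponding fiber the $2$-form $\eta_0\wedge dt$ has divisor $Z-D$. On the generic fiber $\eta_0$ is a differential whose poles are simple and are exactly $P$ and $Q$. The proof has four steps.
\smallskip

\noindent{\bf Step 1:} {\em there is a cover $B'\to B$, of degree and genus $O(1)$, over which the generic fiber has an equation
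$$y^2=\fie(x):=(x-a_1)\cdots(x-a_6),\qquad a_i\in\C(B'),\quad \deg a_i=O(1),$$
such that $\eta_0$ has neither zeros nor poles over $x=\infty$.}

Let $\Sigma\subset B$ be the set of points $t$ such that either $S_t$ is singular or its strict transform is a component of $D$. By \eqref{eq: bounded}, $\Sigma$ has at most $22$ points. The Weierstrass points become rational on a cover of degree $\le 6!$ unramified outside $\Sigma$. Choose the coordinate $x$ on the hyperelliptic quotient so that three of the $a_i$ are constant. The other three omit these three values away from $\Sigma$, so they have degree $O(1)$ by the Hurwitz formula. After a general constant M\"obius transformation, no Weierstrass point and no zero or pole of $\eta_0$ lies over $x=\infty$.

The equation is now $y^2=\mu\,\fie(x)$, with $\mu$ a function on the base. At the points away from $\Sigma$ where all the $a_i$ are finite, $\mu$ has even order, because the fiber is smooth. So adjoining $\sqrt\mu$ gives the required cover.

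We let $\Sigma'\subset B'$ be the union of the preimage of $\Sigma$ and of the poles of the $a_i$. It has $O(1)$ points. Outside $\Sigma'$ the map $B'\to B$ is \'etale, the $a_i$ take distinct values, and the smooth family defined by $y^2=\fie(x)$ is the pull back of $S$. Set
$$u:=(x-x(P))(x-x(Q))\in\C(B')[x],\qquad h:=\hgt(u)=\hgt(x(P))+\hgt(x(Q)).$$

\noindent{\bf Step 2:} {\em for every $\varepsilon>0$ one has $h-2d\le\varepsilon h+O_\varepsilon(1)$.}

Let $Y\to B'$ be the cover, of degree at most $2$, over which $P$ is defined. It maps onto a component of $H$ with degree $O(1)$ and with $O(1)$ ramification points. Hence, by \eqref{eq: r},
$$\frac{2g(Y)}{[Y:B]}\le \frac r2+O(1)\le d+O(1).$$
If $x(P)$ is constant or equal to some $a_i$, then its height is $O(1)$. Otherwise, since $\fie(x(P))=y(P)^2$, all the zeros of $x(P)-a_i$ away from $\Sigma'$ have even order. So $x(P)=a_i$ at no more than $\frac12\deg x(P)+O(1)$ points of $Y$. Theorem \ref{thm: yamanoi} with $k=6$ gives
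$$(4-\varepsilon)\deg x(P)\le 3\deg x(P)+2g(Y)+O_\varepsilon(1).$$
In all cases $(1-\varepsilon)\hgt(x(P))\le d+O_\varepsilon(1)$. The same holds for $Q$, and we add the two inequalities.
\smallskip

Let $\eta$ be a nonzero rational section of the pull back of $M$ to $B'$, and let $k_v$ be its order at $v\in B'$, so that $\sum k_v=d\,[B':B]$. As a differential on the generic fiber, it has the form
$$\eta=\frac{A(x)+\lambda y}{u(x)}\,\frac{dx}{y},\qquad \lambda\in\C(B'),\quad A\in\C(B')[x],\quad \deg A\le 3.$$
We write $\hgt(A,\lambda)$ for the height of the vector formed by $\lambda$ and the coefficients of $A$.
\smallskip

\noindent{\bf Step 3:} {\em there are numbers $\delta_v\ge 0$ with $\sum\delta_v=O(1)$ such that}
\begin{equation}\label{eq: local}
k_v\le \min\{v(A),v(\lambda)\}-v(u)+\delta_v\qquad\text{\em for all } v\in B'.
\end{equation}

Let $s$ be a local coordinate at $v$. Up to a unit, $s^{-k_v}\eta$ is the pull back of a local generator $\eta_0$. If $v\notin\Sigma'$, this form has no pole along the fiber over $v$. Along that fiber $dx/y$ has order $0$ and $A+\lambda y$ has order $\min\{v(A),v(\lambda)\}$, so \eqref{eq: local} holds with $\delta_v=0$.

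Let $v\in\Sigma'$ and let $e$ be its ramification index over $B$. On a suitable smooth model of $X\times_BB'$, let $E$ be a prime divisor that dominates the fiber $s=0$ of $\pp^1\times B'$ via $x$. Let $v_E$ be its valuation, normalized by $v_E(s)=1$; it agrees with $v$ on polynomials in $x$. The pull back of $\eta_0\wedge dt$ is, up to a unit,
$$s^{e-k_v}\,\frac{A+\lambda y}{u\,y}\;dx\wedge\frac{ds}{s}.$$
Being the pull back of a logarithmic form, it has at most a simple pole along $E$, while $dx\wedge ds/s$ has exactly a simple pole there. Hence
$$v_E(A+\lambda y)\ge k_v-e+v(u)+\tfrac12v(\fie).$$
Applying this to the image of $E$ under the hyperelliptic involution, we get the same bound for $v_E(A-\lambda y)$. So the bound holds for $v(A)$ and for $v_E(\lambda y)=v(\lambda)+\frac12v(\fie)$. Since $e$ and $v(\fie)$ are $O(1)$, this proves \eqref{eq: local}.

Summing \eqref{eq: local} over $v$ we obtain
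\begin{equation}\label{eq: global}
\hgt(A,\lambda)\le h-d+O(1).
\end{equation}

\noindent{\bf Step 4:} {\em there is an absolute constant $C>0$ such that $h\le C(h-2d)+O(1)$.}

Assume first that $\lambda\ne0$. The function $(A+\lambda y)/u$ has simple poles at $P$, at $Q$ and at the two points over $x=\infty$, and no other pole. Taking its norm we find
$$A^2-\lambda^2\fie=u\,w$$
with $w$ a polynomial of degree $4$. So $h+\hgt(w)\le 2\hgt(A,\lambda)+O(1)$. In particular $h\le 2\hgt(A,\lambda)+O(1)$ and, by \eqref{eq: global},
$$\hgt(w)\le h-2d+O(1).$$
It is therefore enough to show that $\hgt(A,\lambda)\le C_1\hgt(w)+O(1)$ for an absolute constant $C_1>0$.

The polynomial $A/\lambda$ has degree at most $3$ and its square is congruent to $\fie$ modulo $w$. Its value at a root $z$ of $w$ is a square root of $\fie(z)$. If $z$ has multiplicity $m\ge 2$, then $\fie(z)\ne0$ because $\fie$ has simple roots, and the first $m-1$ derivatives of $A/\lambda$ at $z$ are those of a branch of $\sqrt\fie$. By Hermite interpolation, the coefficients of $A/\lambda$ are given by one of finitely many universal rational expressions in the $a_i$, the roots $z$ of $w$ and the elements $\sqrt{\fie(z)}$. Each root $z$ has height at most $\hgt(w)$, and the required bound follows.

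Assume now that $\lambda=0$. Then $\eta$ is anti-invariant under the hyperelliptic involution, so it cannot have a simple pole at a Weierstrass point, and the involution exchanges $P$ and $Q$. Thus $u=(x-x_0)^2$ with $x_0\in\C(B')$ and $h=2\hgt(x_0)$. Moreover $A=(x-x_0)A_1$ with $\deg A_1\le 2$, and after rescaling $\eta$ we may assume that $A_1$ is monic. Now \eqref{eq: global} and \eqref{eq: local} give
\begin{equation}\label{eq: A1}
\hgt(A_1)\le\tfrac12(h-2d)+O(1),\qquad k_v\le\max\{0,-v(x_0)\}+\delta_v.
\end{equation}
Consider the residue $\rho=A_1(x_0)/y(P)\in\C(Y)$ of $\eta$ at $P$. The residue of a local generator $\eta_0$ is a local meromorphic function on the component of $H$ through $P$. Its order at each point is at most the local intersection number of that component with $Z$, since $\eta_0\wedge dt$ has divisor $Z-D$. As $ZH\le4$, counting the zeros of $\rho$ by means of \eqref{eq: A1} we get
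$$\hgt(\rho)\le\hgt(x_0)+O(1).$$
On the other hand $\rho^2=R(x_0)$, where $R:=A_1^2/\fie$. At most two of the factors of $\fie$ cancel, so $4\le\deg R\le 6$, and $\hgt(R)\le 2\hgt(A_1)+O(1)$. By \eqref{eq: resultant},
$$2\hgt(\rho)\ge 4\hgt(x_0)-22\hgt(A_1)-O(1).$$
Comparing the two estimates and using \eqref{eq: A1}, we obtain $h\le 11(h-2d)+O(1)$.

In both cases $h-2d\ge -O(1)$, since heights are nonnegative. So the larger of the two constants found above works in both cases, and Step 4 is complete.
\smallskip

Finally, take $\varepsilon=1/(2C)$ in Step 2. Then Step 4 gives $h=O(1)$, and \eqref{eq: global} gives $n\le d\le h+O(1)=O(1)$.
\end{proof}

\section{The inequality $g\le 5$ for log canonical pencils}

We can now prove the main result.

\begin{thm}\label{thm: main}
Let $V$ be a smooth quasi-projective surface with a log canonical pencil of genus $g$, and let $X$ be a smooth compactification of $V$. Then:
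\begin{enumerate}
\item if $\ol P_1(V)\ge 50$, then $g\le 5$;
\item if $g\ge 3$, then $\ol P_1(V)\le\max\{5p_g(X)+19,\ 350\}$;
\item if $g\ge 2$, then $\ol P_1(V)\le 11p_g(X)+c$, where $c$ is an absolute constant.
\end{enumerate}
\end{thm}

The assumption on $g$ in (3) cannot be dropped, even for surfaces of log general type.

\begin{ex}
Let $V$ be the product of an elliptic curve minus one point and of $\pp^1$ minus $n+1$ points, with $n\ge 2$. Then $V$ is of log general type and the second projection is a log canonical pencil of genus $1$. Here $\ol P_1(V)=n$ is arbitrarily large, while $p_g(X)=0$.
\end{ex}

\begin{proof}[Proof of Thm.~\ref{thm: main}]
We may assume that $g\ge 2$ and $n=\ol P_1(V)\ge 6$. By \S\ref{ssec: pencils} we may also assume that the pencil is a morphism and that $D$ is polar. By Proposition \ref{prop: structure} there are two cases.

If $HF=2$, we apply Proposition \ref{prop: horizontal}. The function $(96g+62)/(4g-11)$ is decreasing for $g\ge3$; it equals $350$ for $g=3$ and is less than $50$ for $g=6$. Together with the bound for $g=2$, this gives the three statements.

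If $H=0$, then (2) and (3) follow at once from Proposition \ref{prop: vertical}. To prove (1), assume $g\ge 6$. If $p_g(X)\ge 2$, then Theorem \ref{thm: projective} gives $\chi(X)\le 20$ and $q(X)\le 2$. So in any case $p_g(X)\le 21$, and Proposition \ref{prop: vertical} gives
$$n\le \frac{13-g}{g-1}\,p_g(X)+\frac{13g-1}{g-1}\le\frac75\cdot 21+\frac{77}5<45. \qedhere$$
\end{proof}

\begin{rmk}
Theorem \ref{thm: main} applies also to singular surfaces. Let $(Y,\Delta)$ be a normal projective log canonical surface with $\Delta$ reduced, possibly zero. Let $X\to Y$ be a log resolution and let $D$ be the sum of the strict transform of $\Delta$ and of all the exceptional curves. Then $H^0(Y,K_Y+\Delta)=H^0(X,K_X+D)$. In particular, a canonical pencil on a normal stable surface with $p_g\ge 50$ consists of curves of geometric genus at most $5$.
\end{rmk}

\begin{Question}
We do not claim that the constants in Theorem \ref{thm: main} are optimal. Is the difference $\ol P_1(V)-p_g(X)$ bounded for log canonical pencils of genus $g\ge 2$?
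\end{Question}

\section{Generically finite log canonical maps}

The second half of Beauville's theorem does not extend to open surfaces.

\begin{prop}\label{prop: degree}
For all integers $m\ge 1$ and $n\ge 3$ there is a smooth rational affine surface $V$ of log general type with $\ol P_1(V)=n$ whose log canonical map is generically finite of degree $m$ onto its image.
\end{prop}
\begin{proof}
For $j=1,\dots,n$ let $\ell_j(s,y):=y-\alpha_js-\beta_j$, with $\alpha_j,\beta_j\in\C$ general. Compactify the $(x,y)$-plane to the Hirzebruch surface $\mathbb F_m$, with ruling $x$ and negative section $\Gamma_0=\{y=\infty\}$. The equation $\ell_j(x^m,y)=0$ defines a section $\Gamma_j$ disjoint from $\Gamma_0$. Any two of $\Gamma_1,\dots,\Gamma_n$ meet transversally at $m$ points, none of which lies on the fibers $F_0$, $F_\infty$ over $x=0,\infty$, and no three of them have a common point.

Let $X\to\mathbb F_m$ be the blow-up of all these points. Let $D$ be the strict transform of $F_0+F_\infty+\Gamma_0+\dots+\Gamma_n$, and set $V:=X\setminus D$. The horizontal part of $D$ meets every component of every fiber of $X\to\pp^1$, so it is relatively ample. Hence $V$ is affine over $\pp^1\setminus\{0,\infty\}$, and therefore it is affine.

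The divisor $D$ is snc, its components are rational, and its dual graph is the complete bipartite graph on $2$ and $n+1$ vertices. So $h^0(\omega_D)=n$ and, since $X$ is rational, the residue sequence gives $\ol P_1(V)=n$. The forms
$$\omega_j:=\frac{dx\wedge dy}{x\,\ell_j(x^m,y)},\qquad j=1,\dots,n,$$
are linearly independent. On $\mathbb F_m$ the polar divisor of $\omega_j$ is $F_0+F_\infty+\Gamma_0+\Gamma_j$, which has multiplicity at most $1$ at each blown up point. So $\omega_j$ has no pole along the exceptional curves, and the $\omega_j$ are a basis of $H^0(K_X+D)$.

Thus the log canonical map is the composition of $(x,y)\mapsto(s,y)=(x^m,y)$, which has degree $m$, and of $(s,y)\mapsto(1/\ell_1:\dots:1/\ell_n)$. The second map is birational onto its image because $\ell_1,\ell_2,\ell_3$ are linearly independent. In particular $K_X+D$ is big.
\end{proof}

\begin{rmk}\label{rem: no BMY}
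For these surfaces the volume of $K_X+D$ is at least $m$, while $\ol P_1(V)=n$ and $p_g(X)=q(X)=0$. So no inequality bounds the volume of an affine surface in terms of these invariants.
\end{rmk}

\end{document}
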